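\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oH}{\overline{H}}
\newcommand{\ow}{\overline{w}}
\newcommand{\Til}{\operatorname{Til}}

\begin{document}

\title[Elliptic snowflake flipping]{Snowflake flipping: elliptic weights, a converse, and a bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun's snowflake flipping theorem gives a product formula for the ratio of the numbers of lozenge tilings of two hexagons with holes on three crossing lines. Lai recently extended it to $q$-Racah weights. We extend it to the four-parameter family of elliptic weights, together with a version for cyclically symmetric tilings. We then show that no further extension of this kind exists: if arbitrary nonzero lozenge weights satisfy a flipping formula around every unit triangle, then they are gauge equivalent to a limit of elliptic weights. Finally, we give a bijective proof of Byun's theorem, answering a question from his paper.
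\end{abstract}

\maketitle

\section{Introduction}

MacMahon's formula \cite{Mac} for boxed plane partitions counts the lozenge tilings of a hexagon by a simple product. Such products persist for some hexagons with holes, for example when a triangle is removed from the center \cite{CEKZ}. For many other regions the number of tilings does not factor, but it changes by a simple product when the holes are rearranged. The shuffling theorem of Lai and Rohatgi \cite{LR}, the bowtie squeezing theorem of Ciucu, Lai and Rohatgi \cite{CLR}, and a symmetry found by Rosengren \cite[Corollary 2.2]{Ros} are results of this type.

Byun \cite{Byun} traced the unweighted versions of all three to a single identity. He removed from a hexagon a central triangle and any collection of unit triangles along the three lines containing its sides. He showed that \emph{flipping} the central triangle multiplies the number of tilings by one explicit factor for each unit hole. At the end of his paper he asked for a bijective proof.

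The strongest extension we know is due to Lai \cite{Lai}, who thereby solved \cite[Problem 15]{LaiP}. There, vertical lozenges have the $q$-Racah weight $(Xq^t+Yq^{-t})/2$, where $t$ is the horizontal coordinate, all other lozenges have weight $1$, and barriers may be placed on the three lines. These weights are a degeneration of the elliptic weights of Schlosser \cite{Sch} and of Borodin, Gorin and Rains \cite{BGR}.

In this paper we determine the weights for which snowflake flipping holds. Theorem \ref{main} proves it for elliptic weights, which have four essential parameters where Lai's have two. It contains the theorems of Byun and Lai, and it includes a weighted formula for cyclically symmetric tilings. Theorem \ref{converse} shows that this is best possible. It assumes nothing about the form of the weights or of the factors in the formula, and it concludes that the weights are elliptic or a limit of elliptic weights. Theorem \ref{bij} gives a bijective proof of both parts of Byun's theorem.

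Section 2 contains the statements. The three theorems are proved in Sections 3, 4 and 5, respectively.

\section{Statement of Main Results}

For $s\in\Z$, let $\Pi_s$ be the plane $\{a\in\mathbb{R}^3: a_1+a_2+a_3=s\}$. The lines $a_i\in\Z$ turn it into a triangular lattice, which we draw with $a_1$ increasing upward. Coordinate indices are read modulo $3$, and $[n]=\{1,\dots,n\}$. Put
\[
t_1=a_2-a_3,\qquad t_2=a_3-a_1,\qquad t_3=a_1-a_2 .
\]
A unit edge has \emph{type} $i$ if $a_i$ is constant on it. Its \emph{position} is then the integer value of $t_i$ at its midpoint. The type and position of a lozenge are those of its short diagonal.

Let $n$ and $x$ be positive integers. The region $H_{n,x}$ is the hexagon $\{a\in\Pi_x: -n\le a_i\le n+x\}$ with the triangular \emph{core} $\{a_1,a_2,a_3\ge0\}$ removed. The flipped region is $\oH_{n,x}=-H_{n,x}\subset\Pi_{-x}$. In both regions, the line $a_i=0$ contains two \emph{rays} from the core to the outer boundary, denoted by $(i,\varepsilon)$, where $\varepsilon=\pm1$ is the sign of $t_i$. Label the unit edges of each ray by $1,\dots,n$, starting at the core. In both regions, edge $k$ of the ray $(i,\varepsilon)$ has position $\varepsilon(x+2k-1)$.

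The rays cut each region into six \emph{wedges}, indexed by the signs of $(a_1,a_2,a_3)$. A wedge is \emph{odd} if one coordinate is positive on it, and \emph{even} if two are. In $H_{n,x}$ the odd wedges are triangles and the even wedges are trapezoids; in $\oH_{n,x}$ the roles are exchanged.

A \emph{site} consists of a ray, a label $k\in[n]$, and one of the two wedges adjacent to the ray. It is odd or even according to its wedge. In each of the two regions, it specifies the unit triangle of that wedge which is adjacent to edge $k$ of the ray. For a set $S$ of sites, the \emph{snowflake regions} $H_{n,x}(S)$ and $\oH_{n,x}(S)$ are obtained by removing the specified triangles. The two sites with label $1$ in a triangular wedge specify the same triangle, and we agree that a region from which a triangle is removed twice has no tilings. We write $S_o$ and $S_e$ for the sets of odd and even sites in $S$. These are the regions of \cite{Byun}, where $S_o$ and $S_e$ are recorded by the sets $A_j,B_j$ with $j$ odd and even, respectively.

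We call four functions $f_0,f_1,f_2,f_3\colon\Z\to\C$ an \emph{admissible system} if $f_0$ is odd, all values other than $f_0(0)$ are nonzero, and
\begin{equation}\label{R}
\sum_{i=1}^{3} f_0(d_i)\,f_i(t_i)\,f_{i+1}(t_{i+1}-d_{i+2})\,f_{i+2}(t_{i+2}+d_{i+1})=0
\end{equation}
for all integers with $d_1+d_2+d_3=t_1+t_2+t_3=0$. (In (\ref{R}) the indices $i+1$ and $i+2$ are taken in $\{1,2,3\}$.) The main example is the \emph{elliptic system}
\begin{equation}\label{ell}
f_0(t)=\sigma(\eta t),\qquad f_i(t)=\sigma(u_i+\eta t),\qquad u_1+u_2+u_3=0 .
\end{equation}
Here $\sigma$ is the Weierstrass sigma function of a lattice $\Gamma\subset\C$, and the parameters are such that the required values are nonzero. To check (\ref{R}), put $z_i=u_i+\eta t_i$ and
\[
A=\tfrac12(z_3-\eta d_3),\quad B=A-z_3,\quad C=B-z_1,\quad D=\eta d_1-A .
\]
Then (\ref{R}) becomes Weierstrass's three-term identity \cite[Chapter XX]{WW},
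\[
\sum\sigma(B+C)\,\sigma(B-C)\,\sigma(A+D)\,\sigma(A-D)=0,
\]
where the sum is over the cyclic permutations of $A,B,C$. In the same way one may replace $\sigma$ by the Jacobi theta function $\theta_1$, by $\sinh$, or by the identity function. Up to a change of gauge, (\ref{ell}) gives the lozenge weights of \cite{BGR,Sch}.

Given an admissible system, a lozenge of type $i$ and position $t$ has weight $f_i(t)$. The weight of a tiling is the product of the weights of its lozenges, and $M(R)$ is the total weight of the tilings of $R$. Rotation by $120^\circ$ is the cyclic permutation of the coordinates. If $f_1=f_2=f_3$ and $R$ is invariant under rotation, let $M_r(R)$ be the total weight of the invariant tilings, where we take one factor for each orbit of lozenges. For a site $h$ with label $k$ on the ray $(i,\varepsilon)$, define
\begin{equation}\label{phi}
\varphi(h)=\prod_{d=k}^{k+x-1}f_0(d)\,f_i(\varepsilon d).
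\end{equation}

\begin{thm}\label{main}
Let $(f_0,f_1,f_2,f_3)$ be an admissible system, and let $S$ be a set of sites.

\emph{(a)} We have
\begin{equation}\label{maineq}
M(\oH_{n,x}(S))\prod_{h\in S_e}\varphi(h)=M(H_{n,x}(S))\prod_{h\in S_o}\varphi(h).
\end{equation}

\emph{(b)} If $f_1=f_2=f_3$ and $S$ is invariant under rotation, then (\ref{maineq}) holds with $M_r$ in place of $M$ and with one factor for each orbit of sites.

Both statements remain true if we only count tilings whose lozenges cross a prescribed set of edges of the rays and no other edges of the rays. In particular, barriers may be placed on the rays.
\end{thm}

\textbf{Geometric interpretation and special cases.} The integers $d$ in (\ref{phi}) are the distances from the hole to the $x$ unit edges of the core that lie on the same line. For $f_0(t)=t$ and $f_1=f_2=f_3=1$ we get $\varphi(h)=k(k+1)\cdots(k+x-1)$, and Theorem \ref{main} is \cite[Theorem 2.1]{Byun}. The system
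\[
f_0(t)=\frac{q^t-q^{-t}}{q-q^{-1}},\qquad f_1(t)=\frac{Xq^t+Yq^{-t}}{2},\qquad f_2=f_3=1
\]
is also admissible for generic $q,X,Y$: by linearity it suffices to check (\ref{R}) for $f_1(t)=q^{\pm t}$, where the six terms cancel in pairs. Part (a) then gives \cite[Theorem 2.1]{Lai}, whose shift parameter can be absorbed into $X$ and $Y$. Part (b) applies to $f_0(t)=\theta_1(\eta t)$ and $f_1(t)=f_2(t)=f_3(t)=\theta_1(\pi/3+\eta t)$. Indeed, we may take $u=(\pi/3,\pi/3,-2\pi/3)$ and use $\theta_1(z-\pi)=-\theta_1(z)$.

\medskip
We now turn to the converse, for which cores of size $x=1$ suffice. Let $w$ and $\ow$ be \emph{arbitrary} assignments of nonzero complex weights to the lozenges of $\Pi_1$ and $\Pi_{-1}$. We call $(w,\ow)$ \emph{$n$-flippable} if for each $\tau\in\Z^3\cap\Pi_0$ there are nonzero constants $\kappa$ and $\psi(h)$, one for each site $h$, such that
\begin{equation}\label{flip}
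M_{\ow}(\tau+\oH_{n,1}(S))=\kappa\prod_{h\in S}\psi(h)\cdot M_w(\tau+H_{n,1}(S))\qquad\text{for all }S .
\end{equation}
Translation by $\tau$ only changes the parameters $u_i$ in (\ref{ell}). So by Theorem \ref{main}, every elliptic system gives a pair that is $n$-flippable for all $n$. We call it an \emph{elliptic pair}.

A \emph{change of gauge} assigns a nonzero number to each unit triangle and multiplies the weight of each lozenge by the numbers of its two triangles. It only changes the constants in (\ref{flip}). Two weightings of a plane differ by a change of gauge exactly when they have the same \emph{face weights}
\[
y(v)=\prod_{i=1}^3\frac{\text{weight of }\Diamond_i^+(v)}{\text{weight of }\Diamond_i^-(v)}.
\]
Here $v$ is a lattice vertex, and $\Diamond_i^\pm(v)$ is the lozenge of type $i$ and position $t_i(v)\pm1$ whose short diagonal ends at $v$. We say that $(w,\ow)$ is a \emph{limit of elliptic pairs} if the face weights of some sequence of elliptic pairs converge to those of $(w,\ow)$ at every vertex of $\Pi_1$ and $\Pi_{-1}$.

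\begin{thm}\label{converse}
\emph{(a)} Every $3$-flippable pair is a limit of elliptic pairs.

\emph{(b)} Conversely, let $(w,\ow)$ be a limit of elliptic pairs. Suppose that none of the generating functions in (\ref{flip}) vanishes when its region has a tiling, as is the case for positive weights. Then $(w,\ow)$ is $n$-flippable.
\end{thm}

Our last result concerns unweighted tilings. Let $\Til(R)$ be the set of tilings of $R$. Put
\[
L(k)=[k]\times[k+1]\times\dots\times[k+x-1],\qquad \Lambda=\prod_{k=1}^nL(k),
\]
and write $L(h)=L(k)$ for a site $h$ with label $k$.

\begin{thm}\label{bij}
For every set $S$ of sites, the construction in Section 5 is a bijection
\[
\Til(H_{n,x}(S))\times\prod_{h\in S_o}L(h)\times\Lambda^3\ \longrightarrow\ \Til(\oH_{n,x}(S))\times\prod_{h\in S_e}L(h)\times\Lambda^3 .
\]
It preserves the set of crossed edges on each ray. It commutes with rotation by $120^\circ$, which permutes the three copies of $\Lambda$ cyclically.
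\end{thm}

Counting the two sides gives part (a) of Byun's theorem, and counting fixed points of the rotation gives part (b). The construction uses neither signs nor the involution principle.

\section{Proof of the main theorem}

As in \cite{Byun} and \cite{Lai}, we fix the lozenges that cross the rays and compare the remaining pieces. We first interpolate between a triangular wedge and a trapezoidal one. For $0\le m\le x$, let
\[
V_m=\{(x-2m+b+c,\,-b,\,-c):\ b,c\ge0,\ m\le b+c\le m+n\}\subset\Pi_{x-2m},
\]
and use $(b,c)$ as coordinates on it. Then $V_0$ and $V_x$ are the wedges with signs $(+,-,-)$ in $H_{n,x}$ and $\oH_{n,x}$. Their sides $c=0$ and $b=0$ are the rays $(3,+)$ and $(2,-)$.

Let $T(b,c)$ be the unit triangle with vertices $(b,c)$, $(b+1,c)$, $(b,c+1)$. Let $T'(b,c)$ be the one with vertices $(b+1,c)$, $(b,c+1)$, $(b+1,c+1)$. For $P,Q\subseteq[n]$, we obtain $V_m(P,Q)$ from $V_m$ by removing $T(m+p-1,0)$ for $p\in P$ and $T(0,m+q-1)$ for $q\in Q$. The region $V_m$ has $n$ more triangles $T$ than triangles $T'$, so a tiling can exist only if $|P|+|Q|=n$.

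The triangle $T'(b,c)$ forms lozenges of types $1,2,3$ with $T(b,c)$, $T(b+1,c)$, $T(b,c+1)$, respectively. Call their weights $\alpha(b,c)$, $\beta(b,c)$, $\gamma(b,c)$; for the moment these may be any nonzero numbers. Given a tiling, we record its lozenge covering $T'(b,c)$ as follows:
\begin{itemize}
\item type 1: a step $(b+1,c)\to(b,c)$ of weight $\alpha(b,c)/\beta(b,c)$;
\item type 2: no step;
\item type 3: a step $(b+1,c)\to(b,c+1)$ of weight $\gamma(b,c)/\beta(b,c)$.
\end{itemize}
A point $(b,c)$ with $b\ge1$ has an outgoing step exactly when it has an incoming step or $T(b,c)$ is removed. Hence tilings of $V_m(P,Q)$ correspond bijectively to families of disjoint paths from the points $(m+p-1,0)$, $p\in P$, to the points $(0,m+r-1)$, $r\in[n]\setminus Q$. When $m=0$, a path of length zero at the origin is allowed. Disjoint paths must join their endpoints in order, so the Lindstr\"om--Gessel--Viennot theorem \cite{Lin,GV} gives
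\begin{equation}\label{LGV}
M(V_m(P,Q))=K_m\det\big(G_m(p,r)\big)_{p\in P,\ r\in[n]\setminus Q}\qquad(|P|+|Q|=n).
\end{equation}
Here $G_m(p,r)$ is the total weight of the paths from $(m+p-1,0)$ to $(0,m+r-1)$, and $K_m$ is the product of $\beta(b,c)$ over $b,c\ge0$ with $m-1\le b+c\le m+n-2$. If $1\in P\cap Q$, the determinant has a zero row, in agreement with our convention.

The following lemma extends the identities for dented semihexagons used in \cite{Lai}. In the elliptic case, formula (\ref{G}) in its proof is a form of \cite[Theorem 2.1]{Sch}.

\begin{lem}\label{wedge}
Fix an admissible system and put $N=\prod_{r=1}^n\prod_{m=0}^{x-1}f_0(r+m)$. Let $W^{\triangle}$ and $W^{\square}$ be the triangular and trapezoidal versions of one of the six wedges, each with a set $S'$ of its sites removed. Then
\[
N\cdot M(W^{\square})=\prod_{h\in S'}\varphi(h)\cdot M(W^{\triangle}).
\]
\end{lem}

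\begin{proof}
Relation (\ref{R}) is invariant under cyclic permutations of $f_1,f_2,f_3$. Since $f_0$ is odd, it is also invariant under replacing $f_i(t)$ by $f_i(-t)$ for $i=1,2,3$. The latter change corresponds to the map $a\mapsto-a$, which exchanges $H_{n,x}$ with $\oH_{n,x}$, odd wedges with even wedges, and $\varepsilon$ with $-\varepsilon$. It therefore preserves $\varphi$. Thus it suffices to treat $V_0(P,Q)$ and $V_x(P,Q)$, with $|P|+|Q|=n$.

Put $s=x-2m+2$. On $V_m$ we have
\[
\alpha(b,c)=f_1(c-b),\quad \beta(b,c)=f_2(-s-b-2c),\quad \gamma(b,c)=f_3(s+2b+c).
\]
Fix $J\ge0$, and let $g(b,c)$ be the total weight of the paths from $(b,c)$ to $(0,J)$. It is determined by $g(0,c)=\delta_{cJ}$ and
\begin{equation}\label{rec}
\beta(b,c)\,g(b+1,c)=\alpha(b,c)\,g(b,c)+\gamma(b,c)\,g(b,c+1).
\end{equation}
Define
\begin{align*}
U(k)&=f_0(k+1)\,f_1(J-k)\,f_3(s+J+k-1),\\
E(k)&=f_0(J-k)\,f_1(k+1)\,f_2(1-s-J-k),\\
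D(k)&=f_0(k+1-J)\,f_2(-s-J-k)\,f_3(s+k-1).
\end{align*}
Relation (\ref{R}) with $t=(c-b,\,-s-b-2c,\,s+2b+c)$ and $d=(b+c+1-J,\,-b-1,\,J-c)$ reads
\begin{equation}\label{three}
\beta(b,c)\,U(b)=\alpha(b,c)\,D(b+c)+\gamma(b,c)\,E(c).
\end{equation}
We claim that
\[
g(b,c)=\frac{\prod_{k=0}^{b-1}U(k)}{\prod_{k=c}^{J-1}E(k)\ \prod_{k=J}^{b+c-1}D(k)}\qquad\text{if }c\le J\le b+c,
\]
and $g(b,c)=0$ otherwise. The values at $b=0$ are correct. If $c\le J\le b+c$, then (\ref{rec}) is (\ref{three}) multiplied by $g(b,c)/D(b+c)$; for $c=J$ this uses $E(J)=0$. If $b+c=J-1$, then (\ref{rec}) follows from (\ref{three}) and $D(J-1)=0$. In the remaining cases all terms of (\ref{rec}) vanish. This proves the claim.

Now let $I=m+p-1$, $J=m+r-1$ and $\{k\}!=f_0(1)\cdots f_0(k)$. We have $G_m(p,r)=0$ for $p<r$. For $p\ge r$, cancelling common factors in $g(I,0)$ gives
\begin{equation}\label{G}
G_m(p,r)=\frac{\{I\}!}{\{J\}!\,\{I-J\}!}\cdot
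\frac{\prod_{k=J-I+1}^{0}f_1(k)\ \prod_{k=I-1}^{I+J-2}f_3(s+k)}
{\prod_{k=J-1}^{2J-2}f_2(-s-k)\ \prod_{k=2J}^{I+J-1}f_2(-s-k)} .
\end{equation}
Increasing $m$ by one replaces $(I,J,s)$ by $(I+1,J+1,s-2)$. This multiplies the numerator of (\ref{G}) by $f_0(I+1)f_3(s+I-2)$ and the denominator by $f_0(J+1)f_2(2-s-J)$. Hence, for all $p$ and $r$,
\begin{equation}\label{shift}
G_{m+1}(p,r)=\frac{f_0(p+m)\,f_3(p+x-1-m)}{f_0(r+m)\,f_2(-(r+x-1-m))}\,G_m(p,r).
\end{equation}
Moreover, $\beta(b,c+1)$ on $V_{m+1}$ equals $\beta(b,c)$ on $V_m$. So $K_{m+1}/K_m$ consists of the factors of $K_{m+1}$ with $c=0$:
\begin{equation}\label{K}
K_{m+1}=K_m\prod_{r=1}^nf_2(-(r+x-1-m)).
\end{equation}
By (\ref{LGV}), (\ref{shift}) and (\ref{K}), we obtain $M(V_{m+1}(P,Q))$ by multiplying $M(V_m(P,Q))$ by
\[
\frac{\prod_{p\in P}f_0(p+m)f_3(p+x-1-m)\ \prod_{q\in Q}f_0(q+m)f_2(-(q+x-1-m))}{\prod_{r=1}^nf_0(r+m)} .
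\]
Taking the product over $m=0,\dots,x-1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a set $C$ of edges of the rays, none of which carries a site of $S$. Consider the tilings whose lozenges cross exactly these edges of the rays. The crossing lozenges have the same weights in both regions. Each of them occupies one odd site and one even site, and these two sites have the same value of $\varphi$. Let $\Phi$ be the product of these values over $C$.

After the crossing lozenges are removed, the six wedges are tiled independently. Let $Z_o$ and $Z_e$ be the products of the generating functions of the odd and even wedges of $H_{n,x}$, and define $\overline Z_o$ and $\overline Z_e$ likewise for $\oH_{n,x}$. Lemma \ref{wedge} gives
\[
N^3\,\overline Z_o=\Phi\prod_{h\in S_o}\varphi(h)\cdot Z_o,\qquad
\Phi\prod_{h\in S_e}\varphi(h)\cdot\overline Z_e=N^3Z_e .
\]
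Multiplying these equations and cancelling $N^3\Phi\ne0$ proves (\ref{maineq}) for the given $C$. Summing over $C$ proves (a).

An invariant tiling is determined by an invariant set $C$ and by its restrictions to one odd wedge and one even wedge. Each orbit of crossing lozenges occupies one site in each of these two wedges, and each orbit of sites has exactly one member in their union. The same computation with two wedges instead of six proves (b).
\end{proof}

\section{Proof of the converse}

We first show that the face weights of a $3$-flippable pair satisfy a recurrence which determines them from four initial values. We then show that elliptic pairs attain a dense set of initial values.

Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. The vertices of $\Pi_1$ and $\Pi_{-1}$ together form a honeycomb graph. It has one hexagon for each $o\in\Z^3\cap\Pi_0$, with vertices $o\pm e_i$, where $o+e_i$ is adjacent to $o-e_j$ for $j\ne i$. Given $o$ and a pair $(w,\ow)$, write
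\[
A_i=y(o-e_i),\qquad A_i'=y(o+e_i),\qquad R_i=1+A_i+A_iA_{i+1}.
\]

\begin{lem}\label{local}
If $(w,\ow)$ is $3$-flippable, then for all $o$ and $i$,
\begin{equation}\label{Y}
R_i\ne0\qquad\text{and}\qquad A_i'=A_{i+1}R_{i+2}/R_i .
\end{equation}
The same holds with $(A_i,A_i')$ replaced by $(1/A_i',1/A_i)$.
\end{lem}

\begin{proof}
By translation and rotation we may assume $i=1$ and $o=(2,-1,-1)$. We use (\ref{flip}) with $\tau=0$ and $n=3$.

Let $p\in\{2,3\}$ and $r\in\{1,2\}$. In the wedge $(+,-,-)$, remove the sites given by $P=\{p\}$ and $Q=[3]\setminus\{r\}$. In each other wedge, remove the three sites on one of its sides, chosen independently of $p$ and $r$. Every wedge now has $n=3$ holes, so no lozenge can cross a ray. The other five wedges have exactly one tiling each. Hence (\ref{flip}) and (\ref{LGV}) give
\begin{equation}\label{rank}
G_1(p,r)=\lambda_p\,\mu_r\,G_0(p,r)
\end{equation}
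with nonzero constants $\lambda_p$ and $\mu_r$. Here $G_0$ is computed from $w$ and $G_1$ from $\ow$.

Write a path as the word formed by the types of its steps. Changing a subpath $13$ that starts at $(b+2,c)$ into $31$ multiplies the weight by
\[
\frac{\alpha(b,c+1)}{\alpha(b+1,c)}\cdot\frac{\beta(b,c)}{\beta(b,c+1)}\cdot\frac{\gamma(b+1,c)}{\gamma(b,c)},
\]
which is the face weight at the vertex $(b+1,c+1)$. The vertex $(1,1)$ of $V_0$ is $o+e_1$. The vertices $(1,1)$, $(2,1)$, $(1,2)$ of $V_1$ are $o-e_1$, $o-e_2$, $o-e_3$. Let $\langle\,\cdot\,\rangle$ denote the weight of a word, read as a path that starts on the side $c=0$ and ends on the side $b=0$. In $V_0$ we find
\begin{align*}
G_0(3,2)&=\langle13\rangle(1+A_1'),&G_0(2,1)&=\langle1\rangle,\\
G_0(3,1)&=\langle11\rangle,&G_0(2,2)&=\langle3\rangle,
\end{align*}
and in $V_1$ we find
\begin{align*}
G_1(3,2)&=\langle133\rangle R_2,&G_1(2,1)&=\langle13\rangle(1+A_1),\\
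G_1(3,1)&=\langle113\rangle R_1,&G_1(2,2)&=\langle33\rangle .
\end{align*}
Since $G_0(3,1)\ne0$, equation (\ref{rank}) gives $R_1\neq0$. We have $\langle13\rangle\langle1\rangle=\langle11\rangle\langle3\rangle$ and $\langle133\rangle\langle13\rangle=\langle113\rangle\langle33\rangle$, because the two sides of each equation use the same steps. By (\ref{rank}), the ratio $G_m(3,2)G_m(2,1)/(G_m(3,1)G_m(2,2))$ is the same for $m=0$ and $m=1$. Thus $1+A_1'=(1+A_1)R_2/R_1$, which simplifies to $A_1'=A_2R_3/R_1$.

Finally, the map $a\mapsto-a$ exchanges the two planes, preserves flippability, and inverts face weights. This gives the last assertion.
\end{proof}

Fix a vertex $v\in\Pi_1$. The \emph{initial values} $(y_0,y_1,y_2,y_3)$ of a pair are its face weights at $v$ and at the three neighbors $v+e_i-(1,1,1)$ of $v$ in the honeycomb.

\begin{lem}\label{dense}
The initial values of elliptic pairs are dense in $\C^4$.
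\end{lem}

\begin{proof}
We use standard facts about the Weierstrass functions $\sigma$, $\zeta$ and $\wp$; see \cite[Chapter XX]{WW}. Put $z_i=u_i+\eta t_i(v)$. As parameters we take $\eta$, $z_1$, $z_2$ and a basis of $\Gamma$, with $z_3=-z_1-z_2$. Then
\[
y_0=\prod_{i=1}^3\frac{\sigma(z_i+\eta)}{\sigma(z_i-\eta)} .
\]
The values $y_1,y_2,y_3$ arise from this by adding $\eta(0,-1,1)$, $\eta(1,0,-1)$, $\eta(-1,1,0)$ to $(z_1,z_2,z_3)$.

We first show that the image of the parameter space has an interior point. Write $\wp_i=\wp(z_i)$, and work where $\wp_1,\wp_2,\wp_3$ are finite and distinct. We have $\log(\sigma(z+\eta)/\sigma(z-\eta))=2\eta\zeta(z)+O(\eta^3)$ and $\zeta'=-\wp$. Therefore the four functions
\[
\frac{\log y_0}{2\eta},\qquad\frac{\log(y_1/y_0)}{2\eta^2},\qquad\frac{\log(y_2/y_0)}{2\eta^2},\qquad-\frac{\log(y_1y_2y_3/y_0^3)}{2\eta^3}
\]
extend holomorphically to $\eta=0$, with values
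\begin{equation}\label{lead}
\sum_i\zeta(z_i),\qquad\wp_2-\wp_3,\qquad\wp_3-\wp_1,\qquad\sum_i\wp'(z_i).
\end{equation}
The three points $(\wp_i,\wp'(z_i))$ of the curve $Y^2=4X^3-g_2X-g_3$ lie on a line $Y=\mu X+\nu$. By the addition theorems,
\[
\sum_i\zeta(z_i)=-\frac{\mu}{2},\qquad 4X^3-g_2X-g_3-(\mu X+\nu)^2=4\prod_i(X-\wp_i),
\]
and in particular $\sum_i\wp_i=\mu^2/4$. So (\ref{lead}) determines in turn $\mu$, the $\wp_i$, $\nu$, and $g_2,g_3$. It therefore determines $\Gamma$ and the $z_i$ modulo $\Gamma$. Thus (\ref{lead}) is a locally injective holomorphic map of four variables into $\C^4$, and its Jacobian is nonzero. For small $\eta\neq0$, the map to $(y_0,\dots,y_3)$ consequently has rank $4$ on some open set.

Next we show that this map is algebraic. The function $\ell(z)=\wp'(z)-\mu\wp(z)-\nu$ is a constant multiple of $\sigma(z)^{-3}\prod_i\sigma(z-z_i)$, since both are elliptic and have the same divisor. Hence $y_0=-\ell(-\eta)/\ell(\eta)$. By this formula and the group law, $y_0,\dots,y_3$ are rational functions of $g_2$, $g_3$ and the coordinates of the three points of the curve corresponding to $\eta,z_1,z_2$. By uniformization, every smooth curve with three points arises from our parameters. By Chevalley's theorem, the image of a Zariski open set on which these formulas are valid is constructible. It has an interior point, so it contains a nonempty Zariski open subset of $\C^4$, and it is dense.

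Finally, the nonvanishing conditions in (\ref{ell}) exclude only countably many hypersurfaces from the parameter space. This does not affect density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(a) Let $(w,\ow)$ be $3$-flippable. Solving (\ref{Y}) for $A_i$ gives
\[
A_i=\frac{A_{i+1}(1+A_{i+2})-A_i'}{A_i'(1+A_{i+1})-A_{i+1}A_{i+2}} .
\]
The denominator equals $A_{i+1}R_{i+1}/R_i$, which is nonzero. So the three consecutive values $A_{i+1},A_i',A_{i+2}$ on a hexagon determine $A_i$, and then by (\ref{Y}) all six values. By the last assertion of Lemma \ref{local}, the same is true for $A_{i+1}',A_i,A_{i+2}'$.

It follows that the face weights at a vertex and its three neighbors determine those on the three hexagons around the vertex. These hexagons contain all neighbors of each neighbor, so we can continue through the whole honeycomb. Thus each face weight is obtained from the initial values by a fixed finite sequence of rational operations. The sequence is the same for all $3$-flippable pairs, and for such pairs no denominator in it vanishes. By Lemma \ref{dense}, there are elliptic pairs whose initial values converge to those of $(w,\ow)$. These pairs are $3$-flippable, so all of their face weights converge to those of $(w,\ow)$.

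(b) In each plane, fix a spanning tree of the graph dual to the triangular lattice, and choose the gauge in which the corresponding lozenges have weight $1$. The other lozenge weights are then Laurent monomials in the face weights. So we may assume that the lozenge weights themselves converge.

Fix $\tau$. By the unweighted case of Theorem \ref{main}, the two regions in (\ref{flip}) have tilings for the same sets $S$. Consider the vector of the ratios $M_{\ow}/M_w$, indexed by these $S$. By hypothesis, it is a point of a torus $(\C^*)^k$. It is a limit of points in the image of the homomorphism of tori
\[
(\kappa,\psi)\longmapsto\Big(\kappa\prod_{h\in S}\psi(h)\Big)_S .
\]
The image of such a homomorphism is closed, so (\ref{flip}) holds.
\end{proof}

\section{The bijection}

We describe the paths of Section 3 by their \emph{row} $\rho=b+c$ and \emph{column} $c$. They then lie in the set $0\le c\le\rho$ and take steps $(\rho,c)\to(\rho-1,c)$ and $(\rho,c)\to(\rho,c+1)$. Let $I$ and $J$ be increasing sequences of nonnegative integers of the same length. Let $\mathcal F(I,J)$ be the set of families of disjoint paths in which path $j$ goes from $(I_j,0)$ to $(J_j,J_j)$. We write $I+1$ for the sequence with terms $I_j+1$.

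\begin{lem}\label{GVbij}
There is an explicit bijection
\[
\mathcal F(I,J)\times\prod_j[I_j+1]\ \longrightarrow\ \mathcal F(I+1,J+1)\times\prod_j[J_j+1].
\]
\end{lem}

The equality of the cardinalities is an identity for binomial determinants from \cite{GV}, obtained by extracting factors from rows and columns. It is also the identity on which \cite{Byun} rests. For a bijection of a different kind, proving the related hook-content formula, see \cite{Kra}. Our idea is to convert the old paths into new ones, one row at a time. This is modelled on domino shuffling \cite{EKLP} and on the randomized sequential update of Borodin and Gorin \cite{BG}. Here the random choices are replaced by labels that the paths pass to each other.

\begin{proof}
We may assume $J_j\le I_j$ for all $j$, since otherwise both sets are empty. A \emph{state at level $\rho$} consists of the following data for each $j$.
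\begin{itemize}
\item If $\rho>I_j$: an old path from $(I_j,0)$ to $(J_j,J_j)$, and a label in $[I_j+1]$.
\item If $J_j\le\rho\le I_j$ (we call $j$ \emph{active}): a new path from $(I_j+1,0)$ to a point $(\rho+1,u_j)$, which is its only point in that row; a label $\ell_j\in[\rho+1]$; and an old path from $(\rho,w_j)$ to $(J_j,J_j)$. Here $w_j=u_j-1$ if $\ell_j\le u_j$, and $w_j=u_j$ otherwise.
\item If $\rho<J_j$: a new path from $(I_j+1,0)$ to $(J_j+1,J_j+1)$, and a label in $[J_j+1]$.
\end{itemize}
We require the old paths to be pairwise disjoint, and likewise the new paths. For large $\rho$ the states form the left-hand side in the lemma, and for $\rho=-1$ they form the right-hand side. So it suffices to match the states at level $\rho\geq 0$ with those at level $\rho-1$.

Consider the indices that are active at level $\rho$. In a state at either level, let $u_j$ be the first column of the new path in row $\rho+1$. Let $v_j$ be the first column of the old path in row $\rho-1$ if $J_j<\rho$, and put $v_j=\rho$ if $J_j=\rho$. We keep the following data fixed: the numbers $u_j$ and $v_j$, the new paths up to their first point in row $\rho+1$, the old paths in rows smaller than $\rho$, and the labels of the other indices. At either level, disjointness forces the $u_j$ and the $v_j$ to be in the same order. Renumber the indices so that $u_1<\dots<u_k$ and $v_1<\dots<v_k$.

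At level $\rho$, old path $j$ occupies the columns from $w_j$ to $v_j$ of row $\rho$. So a state with the given data is a vector $\ell\in[\rho+1]^k$ such that
\begin{equation}\label{old}
w_j\le v_j<w_{j+1}.
\end{equation}
Here and below, conditions involving an index $k+1$ are omitted.

At level $\rho-1$, new path $j$ occupies the columns from $u_j$ to some $z_j$ in row $\rho+1$, and it has some label $\lambda_j$. By the definition of a state, the possible pairs $(z_j,\lambda_j)$ correspond bijectively to the numbers $\ell_j'\in[\rho+1]$ through
\[
(z_j,\lambda_j)=\begin{cases}(v_j+1,\ \ell_j')&\text{if }\ell_j'\le v_j+1,\\ (v_j,\ \ell_j'-1)&\text{if }\ell_j'>v_j+1 .\end{cases}
\]
This includes the case $J_j=\rho$, in which $z_j=\rho+1$ and $\lambda_j\in[\rho+1]$. If some other path has $I_i=\rho-1$, it keeps its label and acquires the one-point new path $(\rho,0)$. This point is always free: $z_j=0$ would force $v_j=0$, and two old paths would meet at $(\rho-1,0)$. So a state at level $\rho-1$ with the given data is a vector $\ell'\in[\rho+1]^k$ such that
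\begin{equation}\label{new}
u_j\le z_j<u_{j+1}.
\end{equation}

Neither (\ref{old}) nor (\ref{new}) has a solution unless $u_j-1\le v_j<u_{j+1}$ for all $j$, so assume this. Call $j$ \emph{short} if $v_j=u_j-1$, and call $j$ and $j+1$ \emph{linked} if $u_{j+1}=v_j+1$. The two conditions become
\begin{align*}
(\ref{old}):&\quad \ell_j\le u_j\text{ if $j$ is short},&\ell_{j+1}&>u_{j+1}\text{ if $j$ and $j+1$ are linked};\\
(\ref{new}):&\quad \ell_j'\le u_j\text{ if $j$ is short},&\ell_j'&>u_{j+1}\text{ if $j$ and $j+1$ are linked}.
\end{align*}
A short index is linked to neither neighbor, because both sequences are strictly increasing. Split $1,\dots,k$ into maximal blocks of linked indices, and on each block $i,i+1,\dots,j$ set
\[
(\ell_i',\dots,\ell_{j-1}',\ell_j')=(\ell_{i+1},\dots,\ell_j,\ell_i).
\]
This rotation is a bijection from the solutions of (\ref{old}) to those of (\ref{new}).
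\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
Let $|P|+|Q|=n$. Apply Lemma \ref{GVbij} successively for $m=0,\dots,x-1$, with $I=(m+p-1)_{p\in P}$ and $J=(m+r-1)_{r\in[n]\setminus Q}$. This gives a bijection from $\Til(V_0(P,Q))\times\prod_{p\in P}L(p)$ to $\Til(V_x(P,Q))\times\prod_{r\notin Q}L(r)$. Carrying along an element of $\prod_{q\in Q}L(q)$ unchanged, we obtain a bijection
\begin{equation}\label{wb}
\Til(W^{\triangle})\times\prod_{h\in S'}L(h)\ \longrightarrow\ \Til(W^{\square})\times\Lambda,
\end{equation}
in the notation of Lemma \ref{wedge}. We transfer it to the other five wedges by rotation and by $a\mapsto-a$.

Now take a tiling of $H_{n,x}(S)$, an element of $L(h)$ for each $h\in S_o$, and a copy of $\Lambda$ for each even wedge with an element chosen in it. Regard the two halves of each lozenge that crosses a ray as additional holes, and proceed in three steps.
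\begin{enumerate}
\item Apply the inverse of (\ref{wb}) in the three even wedges. This produces tilings of the even wedges of $\oH_{n,x}$, together with an element of $L(h)$ for each $h\in S_e$ and for the even half $h$ of each crossing lozenge.
\item Pass the element attached to the even half of each crossing lozenge to its odd half.
\item Apply (\ref{wb}) in the three odd wedges. This produces tilings of the odd wedges of $\oH_{n,x}$ and three elements of $\Lambda$.
\end{enumerate}
Restoring the crossing lozenges gives a tiling of $\oH_{n,x}(S)$. Each step is invertible, keeps the crossed edges fixed, and commutes with rotation.
\end{proof}

\textbf{Remark.} The factor $\Lambda^3$ in Theorem \ref{bij} is there because the labels of the crossing lozenges must come from somewhere, while the paths may form closed loops around the core. We do not know an equally simple rule without a common factor on the two sides. If the input of the bijection is uniformly random, then so is its output. It therefore turns a uniform tiling of $H_{n,x}(S)$ into a uniform tiling of $\oH_{n,x}(S)$ with the same crossed edges. We have not treated weighted versions of the two reflection symmetry classes discussed at the end of \cite{Byun}.

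\end{document}
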